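# Nernst branes beyond cubic prepotentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that non-extremal Nernst branes exist in $U(1)$ gauged $\mathcal N=2$ supergravity for prepotentials which are only asymptotically cubic. These include the Calabi–Yau prepotentials with their Euler number term and all worldsheet instantons. At large volume we obtain a two-parameter family of source-free branes, with error bounds that are uniform down to zero temperature. The entropy density still behaves as $s\sim T^{1/3}$, and we compute the leading $\alpha'$ correction to the coefficient. The proof works for a leading term of any real degree $p>2$, in which case $s\sim T^{2/(p^2-3)}$. We also show that, for horizons in the same large volume region, every other electric or magnetic charge violates the Nernst Law.

## 1 Introduction

Gauge-gravity duality models strongly coupled matter at finite density by charged black branes. The simplest of these, the Reissner–Nordström branes, keep a finite entropy density $s$ at zero temperature. Ordinary matter instead obeys the Nernst Law in its strict form, $s\to0$ as $T\to0$. Branes which do the same are called Nernst branes.

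In four-dimensional $\mathcal N=2$ gauged supergravity, extremal Nernst branes were found in the STU model by Barisch et al. [2]. Dempster, Errington and Mohaupt [1] constructed non-extremal ones for prepotentials $f(X)/X^0$ with $f$ of degree three. Later work lifted these to boosted $\mathrm{AdS}_5$ Schwarzschild branes [3], changed the asymptotics of the extremal solution [4], and added charges in factorised models [5]. All of this work uses cubic prepotentials, which in string theory are only the leading term at large volume. Corrections to extremal branes were studied in [6]. To our knowledge, no non-extremal Nernst brane has been constructed for a corrected prepotential.

Perturbation theory at fixed temperature cannot decide whether the Nernst Law survives. The throat becomes infinitely long as $T\to0$, and both modes of the ratios of the scalar fields grow towards its bottom. Even an exponentially small instanton term could excite them and change the ground state. The corrections also destroy the five-dimensional lift and the decoupling of the field equations.

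We show that the Nernst Law does survive. Consider a Calabi–Yau threefold with Euler number $\chi$, and let $\mathcal V$ be the smallest value of its volume along a solution of [1]. If $\mathcal V$ is large, the corrected theory has a brane with the same boundary conditions. This brane obeys

$$s^3=4\pi Z^2T\Big(1+\frac{2\pi sT}{Q_0\mu}\Big)\big(1+O(\mathcal V^{-1})\big)\tag{1.1}$$

uniformly in $T$. Here $Q_0$ is the charge, $\mu$ is the chemical potential, and $Z$ depends on the charge and fluxes. Moreover

$$\lim_{T\to0}\frac{s^3}{T}=4\pi Z^2\Big(1+\frac{3\sqrt2\,\Gamma(\frac34)^2\zeta(3)}{32\,\pi^{7/2}}\,\frac{\chi}{\mathcal V}+O(\mathcal V^{-2})\Big).\tag{1.2}$$

We treat at the same time prepotentials which approach $f(X)/(X^0)^{p-2}$, with $f$ of any real degree $p>2$. With $n$ vector multiplets, our branes lie in an $(n+1)$-parameter family in which the scalars need not be proportional. The existence of such solutions was left open in [1].

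The argument has three ingredients.

- For homogeneous $f$ the field equations reduce to two Liouville equations, as in [1].
- The linearised operators have inverses bounded independently of $T$. This gives an exact solution for each small horizon value of the ratios of the scalars.
- Special geometry supplies a first-order flow [2, 7]. The deviation from this flow obeys an exact linear equation, which lets us switch off the boundary sources at every temperature.

Section 2 defines the models and reduces them to one dimension. Section 3 constructs the branes and derives their thermodynamics. Section 4 deals with other charges, and we conclude in Section 5. The linear estimates are proved in the appendix.

## 2 $\mathcal N=2$ gauged supergravity at large volume

### 2.1 Lagrangian and prepotentials

The bosonic Lagrangian is

$$e^{-1}\mathcal L_4=\tfrac12R_{(4)}-\bar g_{A\bar B}\,\partial z^A\!\cdot\partial\bar z^B+\tfrac14\mathcal I_{IJ}F^I\!\cdot F^J+\tfrac14\mathcal R_{IJ}F^I\!\cdot\tilde F^J-V,$$

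with $z^A=X^A/X^0$ and $A=1,\dots,n$. Set $X^0=1$, $N_{IJ}=2\,\mathrm{Im}F_{IJ}$ and $e^{-K}=-N_{IJ}X^I\bar X^J$. For electric fluxes $g_A$ and one electric charge $Q_0>0$, normalised as in [1], the scalar potential and the black hole potential are [2]

$$V=4\big(N^{AB}g_Ag_B-2e^K|g_Az^A|^2\big),\qquad V_{\rm BH}=Q_0^2\big(N^{00}+2e^K\big).\tag{2.1}$$

We write the prepotential as

$$F(X)=i(X^0)^2\,\mathcal F(y),\qquad y^A=-iz^A .$$

Fix a real point $\xi$ and a small complex ball $\mathcal O$ centred on it. We make three assumptions.

- **(A1)** On the cone $\{\lambda\hat y:\hat y\in\mathcal O,\ \lambda>\lambda_1\}$, the function $\mathcal F$ is holomorphic and is real for real $y$. There $\mathcal F=f+O(|y|^{p-\sigma})$, where $f$ is holomorphic and homogeneous of degree $p>2$, and $0<\sigma\le p$.
- **(A2)** $f(\xi)=1$, and $f_{AB}(\xi)$ is negative definite on the tangent space to $\{f=1\}$. This is positivity of the scalar metric.
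- **(A3)** The fluxes are $g_A=\frac gp f_A(\xi)$, where $g=g_A\xi^A>0$.

The models of [1] have $\mathcal F=f$ and $p=3$. For $f=y^1y^2y^3$, (A3) gives $\xi^A\propto1/g_A$, which is the direction used in [1]. For general $f$ that formula needs to be replaced. For example, $f=(y^1)^2y^2$ requires $g_1\xi^1=2g_2\xi^2$.

The main example is the type IIA prepotential of a Calabi–Yau threefold [10],

$$\mathcal F=\frac16C_{ABC}\,y^Ay^By^C+\frac{\chi\,\zeta(3)}{2(2\pi)^3}-\frac1{(2\pi)^3}\sum_d n_d\,\mathrm{Li}_3\big(e^{-2\pi d\cdot y}\big).\tag{2.2}$$

We have dropped a real quadratic polynomial in the $X^I$, which does not affect $N_{IJ}$. As usual we take the instanton series to converge at large volume. Then (A1) and (A2) hold with $p=\sigma=3$ for every $\xi$ of unit volume inside the Kähler cone.

### 2.2 Reduction to one dimension

For static planar configurations we take

$$ds^2=-e^{2U}dt^2+e^{-2U}\big(e^{4\psi}d\tau^2+e^{2\psi}(dx_1^2+dx_2^2)\big).$$

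The field equations are the Euler–Lagrange equations of

$$L=\dot U^2-\dot\psi^2+\bar g_{A\bar B}\dot z^A\dot{\bar z}^B+e^{2U}V_{\rm BH}+e^{4\psi-2U}V,\tag{2.3}$$

together with the constraint that the conserved energy of $L$ vanishes [2].

The boundary will be at $\tau=0$ and the horizon at $\tau=\infty$. As in [1], $s$ is the horizon value of $R^2\equiv e^{2\psi-2U}$, and the chemical potential is

$$\mu=\frac2{Q_0}\int_0^\infty e^{2U}V_{\rm BH}\,d\tau .\tag{2.4}$$

### 2.3 Purely imaginary field configurations

By (A1), the reflection $z\to-\bar z$ is a symmetry of (2.3). It is therefore consistent to take $y$ real. Define

$$\kappa=y^A\mathcal F_A-\mathcal F,\qquad \kappa_A=\mathcal F_{AB}y^B,\qquad \nu=y^A\kappa_A-2\kappa .$$

For real $y$ one has $N_{00}=2\nu$, $N_{0A}=0$, $N_{AB}=-2\mathcal F_{AB}$ and $e^{-K}=4\kappa$. The scalar metric and its inverse are

$$\bar g_{AB}=-\frac{\mathcal F_{AB}}{2\kappa}+\frac{\kappa_A\kappa_B}{4\kappa^2},\qquad \bar g^{AB}=-2\kappa\Big(\mathcal F^{AB}-\frac{y^Ay^B}{\nu}\Big),$$

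where $\mathcal F^{AB}$ is the inverse of $\mathcal F_{AB}$. Let $\mathcal Z=Q_0/(2\sqrt\kappa)$ and $\mathcal L=g_Ay^A/\sqrt\kappa$. Using $\bar g^{AB}\kappa_B=4\kappa^2y^A/\nu$ and (2.1), we find

$$\mathcal Z^2+|\partial\mathcal Z|^2=V_{\rm BH},\qquad |\partial\mathcal L|^2-3\mathcal L^2=V,\qquad \partial\mathcal Z\cdot\partial\mathcal L=\mathcal Z\mathcal L .$$

With $q=(U,\psi,y)$ and $\gamma=dU^2-d\psi^2+\bar g_{AB}dy^Ady^B$, it follows that

$$L=\gamma(\dot q,\dot q)+\gamma(\nabla\mathcal W,\nabla\mathcal W),\qquad \mathcal W=e^U\mathcal Z-e^{2\psi-U}\mathcal L .\tag{2.5}$$

This is the rewriting of [2, 7], whose flow equation is $\dot q=-\nabla\mathcal W$.

The second-order equations read $D\dot q/d\tau=\mathrm{Hess}\,\mathcal W\cdot\nabla\mathcal W$, where $D$ is the covariant derivative of $\gamma$. On every solution, extremal or not, the deviation from the flow therefore satisfies

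$$\frac{D\Pi}{d\tau}=\mathrm{Hess}\,\mathcal W\cdot\Pi,\qquad \Pi\equiv\dot q+\nabla\mathcal W .\tag{2.6}$$

### 2.4 Variables adapted to large volume

Write $y=\lambda\,\hat y(\varphi)$ with $\lambda=e^\ell$, $f(\hat y)=1$ and $\hat y(0)=\xi$. Choose analytic coordinates $\varphi\in\mathbb R^{n-1}$ in which

$$G=-\frac{f_{AB}\,d\hat y^Ad\hat y^B}{2(p-1)}$$

is the unit matrix at $\varphi=0$. Expanding $f(\hat y)=1$ to second order and using (A3) gives

$$\hat W(\varphi)\equiv\frac{g_A\hat y^A}{g}=1+\frac{p-1}p|\varphi|^2+O(|\varphi|^3).$$

We need the constants

$$c_u=\frac{p-2}{2(p-1)},\quad c_b=\frac p{2(p+1)},\quad c_v=\frac1{p^2-1},\quad \beta=\frac{p-1}{p+1},$$

$$k_u=\frac{Q_0}{2c_u\sqrt{p-1}},\qquad k_b=\frac g{c_b\sqrt{p-1}},\qquad Z=\frac{k_u^{p-2}}{k_b^{p}} .$$

Note that $c_u-c_b+c_v=0$. For $p=3$ we have $Z=27Q_0/(128g^3)$.

We replace $(U,\psi,\ell)$ by $(u,b,v)$, where

$$e^u=k_ue^U\lambda^{-p/2},\qquad e^b=k_be^{2\psi-U}\lambda^{1-p/2},\qquad v=(p+1)\psi-p\,b .$$

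Conversely,

$$\lambda^{p-1}=k_uk_b\,e^{-u+\beta b+(1-\beta)v},\qquad R^2=Z^{\frac1{p-1}}e^{2(c_bb-c_uu-c_vv)}.\tag{2.7}$$

For $\mathcal F=f$ we have $\kappa=(p-1)\lambda^p$ and $\bar g=\frac14p(p-2)\,d\ell^2+G$. This gives

$$\gamma=c_u\,du^2-c_b\,db^2+c_v\,dv^2+G,\qquad \mathcal W=c_ue^u-c_be^b\,\hat W .\tag{2.8}$$

For general $\mathcal F$, the metric $\gamma$ acquires an extra quadratic form in $(d\ell,d\varphi)$, and $\mathcal W$ acquires extra multiples of $e^u$ and $e^b$. The coefficients of these terms are analytic in $(\ell,\varphi)$. By (A1) and Cauchy's estimate, they and their derivatives are $O(\lambda^{-\sigma})$.

The exact field equations are therefore

$$\ddot u=e^{2u}+E_u,\qquad \ddot b=e^{2b}\hat V+E_b,\qquad \ddot v=E_v,$$

$$\ddot\varphi+\Gamma(\dot\varphi,\dot\varphi)=-\tfrac12c_be^{2b}\nabla\hat V+E_\varphi .\tag{2.9}$$

Here $\Gamma$ is the connection of $G$, and

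$$\hat V=\hat W^2-c_b|\nabla\hat W|^2=1+\frac{\beta(1-\beta)}{c_b}|\varphi|^2+O(|\varphi|^3).$$

Each $E$ is a quadratic form in $(e^u,e^b,\dot\ell,\dot\varphi)$ whose coefficients, with their derivatives, are $O(\lambda^{-\sigma})$.

## 3 Non-extremal black branes

### 3.1 Homogeneous prepotentials

When the $E$'s vanish, (2.9) is solved by $\varphi=0$ and

$$e^{u_0}=\frac B{\sinh B(\tau+\tau_0)},\qquad e^{b_0}=\frac B{\sinh B\tau},\qquad v_0=-B\tau .\tag{3.1}$$

Here $\tau_0>0$ and $B\ge0$, with $B=0$ understood as a limit. The energy is $(c_u-c_b+c_v)B^2=0$, as required.

Introduce the coordinate $\rho=B(1+\coth B\tau)\in[2B,\infty)$ and the functions

$$W=1-\frac{2B}\rho,\qquad H=\frac{\sinh B\tau_0}B+\frac{e^{-B\tau_0}}\rho .$$

Then $e^{u_0}=\sqrt W/H$, $e^{b_0}=\rho\sqrt W$ and $e^{v_0}=\sqrt W$. The solution becomes

$$ds^2=-\frac{W\rho^{\frac{2p}{p+1}}}{R_0^2}dt^2+R_0^2\Big(\frac{d\rho^2}{W\rho^{\frac{2p+4}{p+1}}}+dx_1^2+dx_2^2\Big),$$

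$$R_0^2=\big(ZH^{p-2}\big)^{\frac1{p-1}}\rho^{\frac p{p+1}},\qquad \lambda_0^{p-1}=k_uk_b\,H\rho^\beta .\tag{3.2}$$

For $p=3$ this is the solution of [1], with $B_0=B$ and $h_0=Q_0\tau_0$. For other $p$ it embeds the known "$\gamma\delta=1$" solutions of Einstein–Maxwell–dilaton theory [8, 9] into $\mathcal N=2$ supergravity.

### 3.2 Solving the corrected equations

From now on, $C$ and the constants in $O(\cdot)$ depend only on $\mathcal F$ and $\xi$, except in statements about $\rho\to\infty$. In particular, they do not depend on $B$ or $\tau_0$. Put

$$\Lambda=\min_{\rho\ge2B}\lambda_0,\qquad \varepsilon=\Lambda^{-\sigma},\qquad w=\frac\Lambda{\lambda_0},\qquad \omega=w^{\min(\sigma,1)}+\Big(\frac{2B}\rho\Big)^{\frac1{p+1}},$$

and let $\Delta=\rho(\rho-2B)=e^{2b_0}$.

By (3.2), $\lambda_0^{p-1}$ is a positive combination of $\rho^\beta$ and $\rho^{\beta-1}$. Hence $w$ decays like a power of $\rho$ away from its maximum. For $\tilde\rho\le\rho$ we have

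$$\frac{w(\tilde\rho)}{w(\rho)},\ \frac{\omega(\tilde\rho)}{\omega(\rho)}\le\Big(\frac\rho{\tilde\rho}\Big)^{\frac1{p+1}},\qquad \int_0^\infty\omega\,e^{b_0}d\tau=\int_{2B}^\infty\frac{\omega\,d\rho}{\sqrt\Delta}\le C .\tag{3.3}$$

Let $\delta=(\delta u,\delta b,\delta v,\varphi)$ be the deviation from (3.1). Since $d/d\tau=-\Delta\,\partial_\rho$, dividing (2.9) by $\Delta$ gives

$$(\mathcal D-2a)\,\delta u=J_u,\qquad(\mathcal D-2)\,\delta b=J_b,\qquad \mathcal D\,\delta v=J_v,\qquad\big(\mathcal D+\beta(1-\beta)\big)\varphi=J_\varphi .\tag{3.4}$$

Here $\mathcal D=\partial_\rho\Delta\,\partial_\rho$ and $a=e^{2u_0-2b_0}=(\rho H)^{-2}\le1$. With a prime denoting $\partial_\rho$, the sources are

$$\begin{aligned}J_u&=a\,(e^{2\delta u}-1-2\delta u)+E_u/\Delta,\\ J_b&=e^{2\delta b}\hat V-1-2\delta b+E_b/\Delta,\\ J_v&=E_v/\Delta,\\ J_\varphi&=\beta(1-\beta)\varphi-\tfrac12c_be^{2\delta b}\nabla\hat V-\Delta\,\Gamma(\varphi',\varphi')+E_\varphi/\Delta .\end{aligned}$$

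We work with $C^1$ functions on $[2B,\infty)$, or on $(0,\infty)$ if $B=0$, which satisfy $\delta u(\infty)=\delta v(\infty)=0$. The norm is

$$\|\delta\|=\sup_\rho\Big[\sum_{x=\delta u,\delta b,\delta v}\big(|x|+\rho|x'|\big)+\frac{|\varphi|+\rho|\varphi'|}\omega\Big].$$

Suppose that $\|\delta\|$ is small. Then $\lambda/\lambda_0$ is close to one by (2.7). Each of $e^u$, $e^b$, $\dot\ell$, $\dot\varphi$ is $O(\sqrt\Delta)$, so $|E|/\Delta\le C\varepsilon w^\sigma$. The remaining source terms are at least quadratic in $\delta$. Therefore

$$\big(|J_u|,|J_b|,|J_v|,|J_\varphi|\big)\le C\big(\varepsilon+\|\delta\|^2\big)\,\big(w^\sigma+a,\ 1,\ w^\sigma,\ \omega\big).\tag{3.5}$$

For the same reasons, the Lipschitz constant of $J$ with these weights is at most $C(\varepsilon+r_0)$ on the ball $\|\delta\|\le r_0$.

Appendix A shows that the operators in (3.4) have an inverse $\mathcal G$ on sources with these weights, bounded independently of $B$ and $\tau_0$. The $\varphi$-component of $\mathcal G$ vanishes at the horizon. To prescribe a horizon value $\varphi_h$, we add a multiple of the regular homogeneous solution

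$$\mathcal P=P_{-\beta}(\rho/B-1).$$

This Legendre function equals one at the horizon, is positive by Laplace's integral, and is $O(\omega)$. For $B=0$ we omit it. The equations become

$$\delta=(0,0,0,\varphi_h\mathcal P)+\mathcal G\,J(\delta).\tag{3.6}$$

Choose first $r_0$ small, and then $r_1$ and $\varepsilon$ small. For $|\varphi_h|\le r_1$, the right-hand side of (3.6) is a contraction of the ball $\|\delta\|\le r_0$. Its unique fixed point satisfies

$$\|\delta\|\le Cr,\qquad|\varphi-\varphi_h\mathcal P|\le C(\varepsilon+r^2)\,\omega,\qquad r\equiv|\varphi_h|+\varepsilon .\tag{3.7}$$

Three checks show that this is a black brane.

*The constraint.* As $\tau\to\infty$ we have $\dot u,\dot b,\dot v\to-B$, while $\dot\ell,\dot\varphi,e^u,e^b\to0$. The conserved energy is therefore $(c_u-c_b+c_v)B^2=0$.

*The horizon.* For $B>0$, integrating (3.4) expresses $\rho\delta'$ as the mean over $[2B,\rho]$ of a smooth function of $(\rho,\delta,\delta')$. In that function, $\delta'$ occurs only in terms carrying a factor $\Delta$. The usual bootstrap at a regular singular point then shows that $\delta$ is smooth up to $\rho=2B$. The metric coefficients differ from those of (3.2) by smooth positive factors, and the scalars and the field strength are smooth. So $\rho=2B$ is a regular, non-degenerate horizon.

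*The boundary.* By construction, $\delta u$, $\delta v$ and $\varphi$ vanish at infinity. The remaining field obeys $\mathcal D\,\delta b=(2+O(r))\,\delta b+O(\omega)$. At large $\rho$ we have $\omega=O(\rho^{-\eta})$ for some $\eta\in(0,1)$, and $\mathcal D\rho^{-\eta}<0$. The maximum principle gives $\delta b=O(\rho^{-\eta})$. The solution therefore has the same leading asymptotics as (3.2).

### 3.3 Removing the boundary sources

At large $\rho$, the linearised field $\varphi$ has modes $\rho^{-\beta}$ and $\rho^{\beta-1}$. For $p=3$ the exponents coincide, as at the Breitenlohner–Freedman bound, and the second mode becomes the source $\rho^{-1/2}\log\rho$. Since $\Pi^\varphi\simeq-\rho^2\varphi'-\beta\rho\varphi$, the condition

$$\lim_{\rho\to\infty}\rho^{-\beta}\,\Pi^\varphi=0\tag{3.8}$$

removes the second mode. We call a solution of the full equations *source-free* if it obeys (3.8). The solutions (3.2) are source-free. We must show that (3.8) can still be met with small $\varphi_h$, however small $B$ is.

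In the coordinates $(u,b,v,\varphi)$, equations (2.6) and (2.8) give

$$\dot\Pi=\big[\mathrm{diag}(e^u,\,e^b,\,0,\,-\beta e^b)+S\big]\Pi .$$

The matrix $S$ collects terms of order $e^b|\varphi|$, $|\dot\varphi|$ and $e^b\lambda^{-\sigma}$. By (3.7),

$$\|S\|\le Cr\,\omega e^{b_0},\qquad S^\varphi{}_b=-\beta e^b\varphi+O\big((\varepsilon+r^2)\,\omega e^{b_0}\big),\qquad S^\varphi{}_u,\ S^\varphi{}_v=O(\varepsilon\,\omega e^{b_0}).\tag{3.9}$$

In particular, $\int\|S\|\,d\tau\le Cr$ by (3.3), whatever the length of the throat.

For $B>0$ define

$$m(\tau)=\exp\Big(-\int_\tau^\infty e^b\,d\tilde\tau\Big),\qquad Y=\frac{m^\beta\,\Pi}B .$$

On the solution (3.1), $m$ equals $m_0=\tanh(B\tau/2)$. In general $m=m_0^{1+O(r)}$. The rescaled vector obeys

$$\dot Y=\big[\mathrm{diag}\big(e^u+\beta e^b,\ (1+\beta)e^b,\ \beta e^b,\ 0\big)+S\big]Y,\qquad Y(\infty)=(-1,-1,-1,0).\tag{3.10}$$

The diagonal part is non-negative, so it cannot increase $|Y|$ as $\tau$ decreases. Gronwall's inequality gives $|Y|\le C$. Duhamel's formula then gives

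$$Y^b=-m^{1+\beta}+O(r),\qquad Y^\varphi=O(r).$$

The limit $\alpha=Y^\varphi|_{\tau\to0}$ exists because $S$ is integrable. Since $\delta b$ decays like a power, $\rho\,m$ tends to a positive constant. Hence (3.8) is equivalent to $\alpha=0$.

Integrating the last row of (3.10), and using (3.9) and (3.7), we obtain

$$\alpha=-\beta\int_0^\infty\varphi\,m^{1+\beta}e^b\,d\tau+O(\varepsilon+r^2)=-c_0\,\varphi_h+O\big(\varepsilon+|\varphi_h|^2\big),\tag{3.11}$$

where

$$c_0=\beta\int_0^1\mathcal P\,m_0^\beta\,dm_0>0 .$$

The constant $c_0$ depends only on $p$.

All couplings are analytic. The contraction argument and the estimate (3.11) therefore hold for complex $\varphi_h$ too, since $e^u$ and $e^b$ keep positive real parts. Thus $\alpha$ is holomorphic in $\varphi_h$.

For small $r_1$ and $\varepsilon$, the map $\varphi_h\mapsto\varphi_h+\alpha/c_0$ sends the complex ball of radius $r_1$ into the ball of radius $r_1/2$. A holomorphic map of a ball into a smaller concentric ball has exactly one fixed point [11]. So $\alpha$ has exactly one zero. It is real by uniqueness, and it is $O(\varepsilon)$ by (3.11).

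For $B=0$, take instead $m=\exp\int_1^\tau e^b\,d\tilde\tau$, which grows like $\tau^{1+O(\varepsilon)}$. Since $|\Pi|\le C/\tau$ and $\beta<1$, we have $m^\beta\Pi\to0$ as $\tau\to\infty$. The same Gronwall argument gives $\Pi\equiv0$.

### 3.4 The Nernst brane solution

We have proved the following.

**Theorem.** *Assume (A1)–(A3). There are constants $\Lambda_*$, $r_0$, $r_1$ and $C$, depending only on $\mathcal F$ and $\xi$, such that the following holds whenever $\Lambda\ge\Lambda_*$.*

1. *Let $B>0$ and $|\varphi_h|<r_1$. There is exactly one solution with $\|\delta\|\le r_0$, horizon value $\varphi_h$ and the asymptotics of (3.2). It has a regular, non-degenerate horizon.*
2. *Exactly one of these solutions is source-free. It satisfies $\|\delta\|\le C\Lambda^{-\sigma}$.*
3. *For $B=0$ there is exactly one solution with $\|\delta\|\le r_0$ and the asymptotics of (3.2). It satisfies $\|\delta\|\le C\Lambda^{-\sigma}$ and solves the first-order flow equation.*

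Part 1 gives a family with $n+1$ parameters $(B,\tau_0,\varphi_h)$. For $\varphi_h\ne0$ the field $\varphi$ is not constant, so the scalars are not proportional.

The hypothesis places no restriction on $B$. Indeed, $\rho H\ge\max\{1,\rho H(\infty)\}$, so

$$\lambda_0^{p-1}\ge k_uk_b\,H(\infty)^{1-\beta}.$$

One large value of the boundary datum $H(\infty)$ therefore works for all $B\ge0$.

### 3.5 Properties of the Nernst brane solution

We now restrict to the source-free solutions.

#### Thermodynamics and the Nernst Law

The surface gravity is $2\pi T=\lim_{\tau\to\infty}|\dot U|\,e^{2U-2\psi}$. Hence $B=2\pi sT$ holds exactly. From (2.7) and (3.2),

$$s=Z^{\frac1{p-1}}(2B)^{\frac2{p^2-1}}\,e^{2c_uB\tau_0}\;e^{2(c_b\delta b-c_u\delta u-c_v\delta v)}\Big|_{\rho=2B}.\tag{3.12}$$

Since $e^{2U}V_{\rm BH}=c_ue^{2u_0}(1+O(\varepsilon))$, equation (2.4) gives

$$\mu=\frac{4c_uB}{Q_0\,(e^{2B\tau_0}-1)}\,\big(1+O(\varepsilon)\big).$$

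Eliminating $B$ and $\tau_0$, we obtain the equation of state

$$s^{\frac{p^2-3}2}=4\pi Z^{\frac{p+1}2}\,T\,\Big(1+\frac{8\pi c_u\,sT}{Q_0\mu}\Big)^{\frac{(p-2)(p+1)}4}\big(1+O(\Lambda^{-\sigma})\big).\tag{3.13}$$

For (2.2) this is (1.1), with $\mathcal V=\Lambda^3$.

By (3.12), both $s$ and $T$ tend to zero as $B\to0$ at fixed $H(\infty)$. In (3.13) the power of $s$ on the left exceeds that on the right. So $s\to0$ also holds along any path with $T\to0$ and $\mu$ bounded below. This is the Nernst Law.

#### The zero temperature limit

Let $B\to0$, with $\tau_0$ tending to a positive value at which $\Lambda>\Lambda_*$. We determine the limit of the last factor in (3.12).

On compact ranges of $\rho$, the bounds above give convergent subsequences. Any limit solves the $B=0$ problem with $\|\delta\|\le r_0$. It keeps the boundary conditions, by the derivative bounds of Appendix A. By uniqueness, it is the extremal solution. Since $\rho|\delta v'|\le C\varepsilon w^\sigma$, dominated convergence gives

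$$\delta v(2B)\longrightarrow v_*\equiv\int_0^\infty\dot v\,d\tau\quad\text{(evaluated on the extremal solution).}$$

To control the horizon region, we first improve the bound on $Y$. For $\epsilon>0$ let

$$M=\sup_\tau\frac{|Y|}{\max(m,\epsilon)^{\beta/2}} .$$

Integrate the last row of (3.10) from $\tau=0$, where $Y^\varphi=0$. Integrate the other rows from $\tau=\infty$; their propagator from $\tilde\tau$ to $\tau<\tilde\tau$ is at most $(m(\tau)/m(\tilde\tau))^\beta$. Since $m$ is increasing, this gives $M\le C+C\varepsilon M$. Letting $\epsilon\to0$, we find

$$|Y|\le C\,m^{\beta/2}.\tag{3.14}$$

Now hold $\rho/B$ fixed as $B\to0$. Then $w\to0$ and $a\to1$, so subsequences converge to small solutions of the uncorrected equations. By (3.14), these limits have $\alpha=0$.

In the uncorrected theory, $(\delta b,\varphi)$ obey a closed system, to which (3.7) and (3.11) apply with $\varepsilon=0$. They force $\varphi_h=0$ and then $\delta b=\varphi=0$. The limiting $\delta u$ is a small bounded solution of $\mathcal D\,\delta u=e^{2\delta u}-1$, so it vanishes by estimate (iii) of Appendix A.

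Hence $\delta u(2B)$ and $\delta b(2B)$ tend to zero, and

$$\lim_{T\to0}\frac{s^{(p^2-3)/2}}T=4\pi Z^{\frac{p+1}2}\,e^{-v_*}.\tag{3.15}$$

The exponent in $s\sim T^{2/(p^2-3)}$ is therefore exact. The corrections change the coefficient only through one integral along the first-order flow.

#### The Euler number correction

For (2.2) write $\mathcal F=\lambda^3-2k+\dots$, where $k=-\chi\zeta(3)/(32\pi^3)$. The instanton terms are exponentially small and contribute only to the error below. Without them, $\kappa=2(\lambda^3+k)$ and $\nu=2(\lambda^3-2k)$.

Set $\mathcal A=e^U\mathcal Z$ and $\mathcal B=e^{2\psi-U}\mathcal L$. The flow equation gives

$$\dot U=-\mathcal A-\mathcal B,\qquad\dot\psi=-2\mathcal B,\qquad\dot\ell=2\mathcal A\,\frac{\lambda^3+k}{\lambda^3-2k}-\frac23\,\mathcal B\,\frac{\lambda^3+k}{\lambda^3}.$$

Therefore

$$\dot v=3\dot U-2\dot\psi+\tfrac32\dot\ell=\frac{9k\mathcal A}{\lambda^3-2k}-\frac{k\mathcal B}{\lambda^3}.$$

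Up to factors $1+O(\Lambda^{-3})$, and with $x=\tau/\tau_0$, the theorem lets us substitute

$$\mathcal A=\frac1{4(\tau+\tau_0)},\qquad\mathcal B=\frac3{8\tau},\qquad\lambda^2=\Lambda^2\,\frac{1+x}{2\sqrt x},$$

where $\Lambda^2=\frac{16}3\,g\sqrt{Q_0h_0}$. This gives

$$v_*=\frac{2^{3/2}k}{\Lambda^3}\int_0^\infty\frac{x^{3/4}}{(1+x)^{3/2}}\Big[\frac9{4(1+x)}-\frac3{8x}\Big]dx+O(\Lambda^{-6}).$$

The integral is $\frac94\mathrm B(\frac74,\frac34)-\frac38\mathrm B(\frac34,\frac34)=\frac34\mathrm B(\frac34,\frac34)$, where $\mathrm B$ is Euler's beta function. Hence

$$v_*=\frac{3\sqrt2\,\Gamma(\frac34)^2}{\sqrt\pi}\,\frac k{\Lambda^3}+O(\Lambda^{-6}).$$

Inserting this into (3.15) proves (1.2).

## 4 Dyonic black branes

We now keep the fluxes but allow arbitrary charges $(P^I,Q_I)$ and complex scalars. The Lagrangian is still (2.3), with the general $V_{\rm BH}$ [2]. Consider any static planar solution which has a regular non-degenerate horizon, and on which $R$ grows without bound in the exterior.

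Introduce $d\hat r=-e^{2\psi}d\tau$. The equations for $U$ and $\psi$, together with the constraint, give

$$\partial_{\hat r}^2R=-R\,\bar g_{A\bar B}\,\partial_{\hat r}z^A\partial_{\hat r}\bar z^B,\qquad\partial_{\hat r}\Big(e^{2\psi}\,\frac{\partial_{\hat r}R}R\Big)=-R^2V-\frac{V_{\rm BH}}{R^2}.$$

The first equation says that $R$ is concave, so $\partial_{\hat r}R>0$ at the horizon. There $e^{2\psi}$ has a simple zero with positive slope. The second equation then gives

$$s^2\,|V|>V_{\rm BH}\quad\text{at the horizon.}\tag{4.1}$$

Suppose that the horizon value of the scalars is $y=\lambda\hat y$, with $\lambda$ large and $\hat y$ in a small compact complex neighbourhood of $\xi$. Make the symplectic rescaling

$$X^0\to\lambda^{-p/2}X^0,\qquad X^A\to\lambda^{1-p/2}X^A .$$

It replaces $\mathcal F$ by $\lambda^{-p}\mathcal F(\lambda\hat y)$, which converges to $f(\hat y)$ with all derivatives. So $V_{\rm BH}$ is a uniformly positive quadratic form in the rescaled charges

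$$\big(\lambda^{p/2}P^0,\ \lambda^{p/2-1}P^A,\ \lambda^{1-p/2}Q_A,\ \lambda^{-p/2}Q_0\big),$$

and $|V|\le Cg^2\lambda^{2-p}$. From (4.1) we obtain

$$Cg^2s^2\ \ge\ \lambda^{-2}Q_0^2+|Q_A|^2+\lambda^{2p-4}|P^A|^2+\lambda^{2p-2}(P^0)^2 .\tag{4.2}$$

If any charge other than $Q_0$ is non-zero, (4.2) bounds $s$ below by a positive constant independent of $T$. Together with Section 3, this shows that a charged family with horizons in this region can obey the Nernst Law if and only if its only charge is $Q_0$.

## 5 Discussion and conclusions

We have extended the non-extremal Nernst branes of [1] to all prepotentials satisfying (A1)–(A3). These include the instanton-corrected prepotentials of Calabi–Yau compactifications. The corrected branes obey the same boundary conditions and have the same low temperature exponent as the uncorrected ones. The coefficient changes by the explicit factor (3.15).

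Special geometry enters through (2.6). The contraction argument alone produces branes whose boundary sources may vary with temperature. The linear equation for $\Pi$ is what allows the sources to be held at zero all the way to $T=0$.

There are three limitations.

- The corrected solutions are given by a convergent iteration, not in closed form.
- They must remain at large volume, since (A1) says nothing about the rest of moduli space. This excludes the solutions of [1] with $\mu=\infty$, for which $\lambda\to0$ at the boundary. Likewise, (4.2) does not exclude magnetic Nernst branes with horizons at small volume.
- We have worked at two derivatives, and we do not resolve the tidal singularity of the extremal solution discussed in [1, 3]. Whether higher-derivative terms resolve it remains open.

## A Linear estimates

Let $J$ be continuous. Each of the following problems has a unique solution, with $C$ independent of $B$ and $\tau_0$.

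- **(i)** $\mathcal Dx=J$ with $|J|\le w^\sigma$, where $x$ is bounded and $x(\infty)=0$. Then $|x|\le C$ and $\rho|x'|\le Cw^\sigma$.
- **(ii)** $(\mathcal D-2a)x=J$ with $|J|\le w^\sigma+a$, where $x$ is bounded and $x(\infty)=0$. Then $|x|+\rho|x'|\le C$.
- **(iii)** $(\mathcal D-2)x=J$ with $|J|\le1$, where $x$ is bounded. Then $|x|+\rho|x'|\le C$.
- **(iv)** $(\mathcal D+\beta(1-\beta))x=J$ with $|J|\le\omega$, where $x\to0$ as $\rho\to2B$. Then $|x|+\rho|x'|\le C\omega$.

In all cases a bounded solution has $\Delta x'\to0$ as $\rho\to2B$, because $\int d\rho/\Delta$ diverges there.

**Proof of (i).** Integrating once shows that $\rho x'$ is the mean of $J$ over $[2B,\rho]$. Since $\sigma/(p+1)<1$, the first inequality in (3.3) bounds this mean by $Cw^\sigma(\rho)$. The second inequality in (3.3) then bounds $x$.

**Proof of (ii) and (iii).** Let $x_+\ge0$ solve (i) with $J=-w^\sigma$. Then $\frac12+x_+$ is a non-increasing supersolution for (ii), and $\frac12$ is a supersolution for (iii).

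Solve the equation on a finite interval $[\rho_-,\rho_+]$ with $x'(\rho_-)=0=x(\rho_+)$. The maximum principle bounds $|x|$ by the supersolution. One integration bounds $\rho|x'|$ by $C$ times the mean over $[2B,\rho]$ of $w^\sigma+a$ in case (ii), or of $1$ in case (iii). We may therefore let $\rho_-\to2B$ and $\rho_+\to\infty$.

In case (ii), $a\le(\rho H(\infty))^{-2}$, so the bound on $x'$ is integrable at infinity and $x(\infty)=0$. This tail bound is uniform as $B\to0$ with $\tau_0$ tending to a positive limit.

For uniqueness in (ii), a bounded homogeneous solution satisfies

$$\Delta\,xx'=\int_{2B}^\rho\big(\Delta x'^2+2ax^2\big)\,d\tilde\rho\ge0 .$$

So $|x|$ is non-decreasing, and $x(\infty)=0$ forces $x=0$. In (iii), a homogeneous solution bounded at $2B$ is a multiple of $\rho-B$, which is unbounded at infinity.

**Proof of (iv).** The vector $\mathbf x=(x,(\rho-2B)x')$ obeys

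$$\rho\,\mathbf x'=\begin{pmatrix}0&1\\-\beta(1-\beta)&-1\end{pmatrix}\mathbf x+\frac{2B}{\rho-2B}\begin{pmatrix}0&1\\0&0\end{pmatrix}\mathbf x+\begin{pmatrix}0\\J\end{pmatrix}.$$

The constant matrix has eigenvalues $-\beta$ and $\beta-1$. Since $p>2$, we can choose $\theta$ with

$$\frac1{p+1}<\theta<\min(\beta,1-\beta).$$

On $\rho\ge4B$, the coefficient $2B/(\rho-2B)$ has integral at most $\log2$ with respect to $d\rho/\rho$. The propagator from $\tilde\rho$ to $\rho\ge\tilde\rho$ is therefore bounded there by $C(\tilde\rho/\rho)^\theta$.

On $[2B,4B]$, rescaling $\rho$ by $B$ gives a fixed Volterra equation, and $\omega$ lies between two positive constants. The estimate thus holds on this interval. Duhamel's formula and (3.3) extend it to all $\rho$. The same argument gives $|\mathcal P|+\rho|\mathcal P'|\le C\omega$.

For $B=0$ we integrate from $\rho=0$. The solution is unique because every non-zero homogeneous solution diverges there.

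## References

[1] P. Dempster, D. Errington and T. Mohaupt, *Nernst branes from special geometry*, JHEP 05 (2015) 079, arXiv:1501.07863.

[2] S. Barisch, G. Lopes Cardoso, M. Haack, S. Nampuri and N. A. Obers, *Nernst branes in gauged supergravity*, JHEP 11 (2011) 090, arXiv:1108.0296.

[3] P. Dempster, D. Errington, J. Gutowski and T. Mohaupt, *Five-dimensional Nernst branes from special geometry*, JHEP 11 (2016) 114, arXiv:1609.05062.

[4] G. L. Cardoso, M. Haack and S. Nampuri, *Nernst branes with Lifshitz asymptotics in $\mathcal N=2$ gauged supergravity*, arXiv:1511.07676.

[5] J. Gutowski, T. Mohaupt and G. Pope, *From static to cosmological solutions of $\mathcal N=2$ supergravity*, arXiv:1905.09167.

[6] S. Barisch-Dick, G. L. Cardoso, M. Haack and Á. Véliz-Osorio, *Quantum corrections to extremal black brane solutions*, arXiv:1311.3136.

[7] G. Dall'Agata and A. Gnecchi, *Flow equations and attractors for black holes in $\mathcal N=2$ $U(1)$ gauged supergravity*, arXiv:1012.3756.

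[8] C. Charmousis, B. Goutéraux and J. Soda, *Einstein-Maxwell-Dilaton theories with a Liouville potential*, arXiv:0905.3337.

[9] C. Charmousis, B. Goutéraux, B. S. Kim, E. Kiritsis and R. Meyer, *Effective holographic theories for low-temperature condensed matter systems*, arXiv:1005.4690.

[10] P. Candelas, X. de la Ossa, P. Green and L. Parkes, Nucl. Phys. B359 (1991) 21; S. Hosono, A. Klemm, S. Theisen and S.-T. Yau, Nucl. Phys. B433 (1995) 501, hep-th/9406055.

[11] C. J. Earle and R. S. Hamilton, *A fixed point theorem for holomorphic mappings*, Proc. Sympos. Pure Math. 16 (1970) 61.
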